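# Finding Two Disjoint Shortest Paths in Deterministic Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The 2-Disjoint Shortest Paths (2-DSP) problem asks whether a weighted graph with $n$ vertices and $m$ edges contains a shortest $(s_1,t_1)$-path and a shortest $(s_2,t_2)$-path with no common vertex. Akmal, Vassilevska Williams, and Wein gave a randomized linear time algorithm that decides this question in undirected graphs and directed acyclic graphs (DAGs) with positive weights. They asked whether linear time is possible without randomness, and whether it suffices for finding the paths. Later work finds the paths in expected linear time, still with randomness, or deterministically when the graph is planar.

We give a *deterministic* $O(m+n)$ time algorithm that *finds* the two paths in all undirected graphs and DAGs with positive weights. It extends to zero weights, and to mixed graphs with no directed edge on a cycle, in $O(m+n\alpha(n))$ time. We also reduce $k$-cycle detection to 2-DSP in unweighted directed graphs. Under standard hypotheses, this rules out a polynomial improvement to either known runtime, $O(mn)$ or $O(n^{\omega+\varepsilon})$, for general directed graphs.

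## 1 Introduction

An instance of 2-Disjoint Paths (2-DP) is a graph $G$ with $n$ vertices, $m$ edges, and terminals $s_1,t_1,s_2,t_2$. The goal is to connect $s_1$ to $t_1$ and $s_2$ to $t_2$ by vertex-disjoint paths. In 2-Disjoint Shortest Paths (2-DSP), the edges have weights and both paths must be shortest paths of $G$.

Eilam-Tzoreff [Eil98] introduced 2-DSP and solved it in $O(n^8)$ time in undirected graphs with positive weights. This was improved to $O(n^7)$ [Akh20], and to $O(mn)$ for unweighted graphs [BNRZ21]. These algorithms are deterministic.

Akmal, Vassilevska Williams, and Wein [AVW24] then reached $O(m+n)$ time, in undirected graphs and in DAGs, by evaluating a polynomial at a random point. Their algorithm can err, and it returns only a yes or no answer. Their first two open problems ask to remove these limitations.

Two recent papers make progress on these problems. Cao, Qi, and Wang [CQW26a] find the paths in expected linear time with one-sided error, in DAGs and in undirected graphs with polynomially bounded positive integer weights. Najar and Zabokritskiy [NZ26] find them in deterministic linear time in planar graphs, including directed ones with nonnegative weights and no zero-weight cycle. To our knowledge, no deterministic $o(mn)$ time algorithm was known for general undirected graphs, even unweighted ones, or for weighted DAGs.

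Our main result removes both limitations at once.

**Theorem 1.** There is a deterministic $O(m+n)$ time algorithm which, given an undirected graph or DAG with positive weights, finds two disjoint shortest paths or correctly reports that none exist.

As in [AVW24], we work on the word RAM and compute undirected distances with Thorup's algorithm. After computing the distances from $s_1$ and $s_2$, we use the weights only to test which edges are tight. So for arbitrary real weights, the cost is two single-source shortest path computations plus $O(m+n)$.

The undirected algorithms above all need positive weights. Zero weights change the problem substantially, since 2-DSP with all weights zero is 2-DP. Polynomial time algorithms for nonnegative weights were given in [GKW19, KS19], and we know of no near-linear one. We show that this case is no harder than undirected 2-DP.

Following [GKW19], call a graph with both directed and undirected edges *weakly acyclic* if contracting its undirected edges leaves a DAG without loops. This class contains all undirected graphs and all DAGs.

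**Theorem 2.** In weakly acyclic mixed graphs with nonnegative weights, we can deterministically solve 2-DSP, and find the paths, in $O(m+n)$ time plus calls to an algorithm that finds two disjoint paths in an undirected graph. The graphs in these calls have $O(n)$ vertices and $O(m+n)$ edges in total. If no undirected edge has weight zero, no calls are made.

Theorem 1 is a special case. Tholey [Thol09] finds two disjoint paths in an undirected graph in deterministic $O(m+n\alpha(n))$ time, where $\alpha$ is the inverse Ackermann function. This gives the following bound.

**Corollary 3.** In weakly acyclic mixed graphs with nonnegative weights, we can deterministically solve 2-DSP, and find the paths, in $O(m+n\alpha(n))$ time.

Using the linear time 2-DP algorithm from the preprint [KLR15] instead removes the factor $\alpha(n)$. The reduction in [AVW24, Appendix A] also transfers Theorem 1 to edge-disjoint paths.

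**Corollary 4.** In undirected graphs and DAGs with positive weights, we can find two edge-disjoint shortest paths, if they exist, in deterministic $O(m+n)$ time.

### Lower Bounds

In general directed graphs with positive weights, 2-DSP is solvable in polynomial time [BK17]. The same was recently shown for any fixed number of paths [CQW26b, LRS26, Ami26]. For two paths, the randomized runtime $O(mn\log n)$ of [CKS26] was improved to $O(\min\{mn,n^{\omega+\varepsilon}\})$ in [CQW26a], where $\omega$ is the matrix multiplication exponent. We give evidence that Theorem 1 cannot extend to this setting.

In the $k$-Cycle problem, the input is a directed graph with parts $V_1,\dots,V_k$, where every edge goes from a part to the cyclically next one. The task is to detect a cycle of length $k$. For constant $k$, detecting $k$-cycles in arbitrary directed graphs reduces to this version by color-coding [AYZ95].

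**Theorem 5.** For every constant $k\ge3$, there is an $O(m+n)$ time reduction from $k$-Cycle to 2-DSP on unweighted directed graphs with $O(n)$ vertices and $O(m+n)$ edges.

The $k$-Cycle Hypothesis (see [AHR+19]) states that for each $\varepsilon>0$ there is a $k$ for which $k$-Cycle has no $O(m^{2-\varepsilon})$ time algorithm. The case $k=3$ is triangle detection, which needs $n^{\omega-o(1)}$ time under the $k$-Clique Hypothesis used in [AVW24].

**Corollary 6.** In unweighted directed graphs, 2-DSP requires $m^{2-o(1)}$ time under the $k$-Cycle Hypothesis, and $n^{\omega-o(1)}$ time under the $k$-Clique Hypothesis.

In particular, these hypotheses exclude the runtimes $O((mn)^{1-\varepsilon})$ and $O(n^{\omega-\varepsilon})$.

### 1.1 Comparison with Previous Algorithms

**Algebraic Algorithms.** The algorithms of [AVW24, CKS26, CQW26a] enumerate all pairs of shortest paths and subtract the intersecting pairs, using cancellation in characteristic two. One of our steps also counts pairs of paths that meet. We count over the integers, within a small explicit family, and replace the random evaluation by a positivity argument.

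**Geometry of Shortest Paths.** Drawing shortest paths as monotone curves, with coordinates derived from distances, is due to Bentert, Nichterlein, Renken, and Zschoche [BNRZ21]. Our columns are the strong components used by Bérczi and Kobayashi [BK17]. Our columns and rows also correspond to Lochet's bicoloured components [Loc21], and to the agreeing and reversing intersections of [AVW24].

**Two Disjoint Paths in DAGs.** Tholey [Thol12] solves 2-DP in DAGs in linear time using dominators, following the contraction approach of [Thom85, LG92]. Section 4 uses the same kind of contraction, together with the directed $st$-numberings of Plehn and of Cheriyan and Reif [CR94]. We compute these numberings with the algorithm of Georgiadis and Tarjan [GT16]. Our auxiliary graphs have cycles, so we need a more general statement than Tholey's theorem.

### Organization

Section 2 fixes notation and states the tools we use, and Section 3 outlines the algorithm. Section 4 develops subroutines for two disjoint paths. Section 5 proves Theorems 1 and 2, and Section 6 proves Theorem 5. Section 7 lists open problems.

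## 2 Preliminaries

### Graph Notation and Assumptions

We treat an undirected edge as two opposite *arcs*, and write $\ell(u,v)$ for the weight of the arc $(u,v)$. Weights are nonnegative integers that fit in a machine word. We assume there are no loops or parallel edges. In a weakly acyclic graph, every arc on a closed walk comes from an undirected edge. We write $\overleftarrow{H}$ for the digraph $H$ with all arcs reversed.

A walk may repeat vertices and a path may not. A single vertex is a path. *Disjoint* means having no common vertex, including endpoints. (If the two paths are allowed to share a terminal, replace that terminal by one copy per role, with directed edges leaving source copies and entering target copies.) An arc *enters* a vertex set if its head is in the set and its tail is not, and *leaves* the set in the opposite case.

### Distances and Dominators

**Proposition 7 (Distances).** In a weakly acyclic mixed graph, the distances from a vertex $s$ can be computed in deterministic linear time.

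*Proof.* Contract the undirected edges of weight zero. Process the connected components of the undirected edges in topological order. When we reach a component, the directed edges entering it give tentative distances to some of its vertices, and $s$ has tentative distance $0$. Join a new vertex to each of these vertices by an edge whose weight is the tentative distance plus one. Then run Thorup's linear time algorithm for undirected graphs with positive integer weights [Thor99] from the new vertex, and subtract one from the results. ∎

Suppose every vertex of a digraph is reachable from a root $o$. A vertex $u$ *dominates* $v$ if every $(o,v)$-path contains $u$. This is the ancestor relation of the *dominator tree*.

**Proposition 8 (Dominators and Low-High Orders [AHLT99, GT16]).** The dominator tree can be computed in deterministic linear time. If every other vertex is a child of $o$ in this tree, then in the same time we can order the vertices so that each vertex, apart from $o$ and its out-neighbors, has both a smaller and a larger in-neighbor.

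### Crossing Chords

Two pairs of points on a circle *alternate* if the four points are distinct and the two chords they span cross.

**Proposition 9 (Alternating Pieces).** Let $O$ be a set of vertices placed around a circle. Let $Q_1,Q_2$ be disjoint paths whose ends lie in $O$ and alternate. Cut both paths into pieces at their vertices in $O$. Then in linear time we can find two disjoint pieces whose ends alternate.

*Proof.* Replace each piece by the chord between its ends. This gives two curves in a disk with alternating ends, so they meet. They share no point of the circle, so two chords cross. Any two pieces with crossing chords have four distinct ends, and hence are disjoint. To find such a pair, view the chords as intervals, radix sort them, and test with a stack whether they are properly nested. ∎

## 3 Technical Overview

We place the vertices of $G$ on an $n\times n$ grid so that shortest $(s_1,t_1)$-paths, called *red*, move weakly up and to the right. Shortest $(s_2,t_2)$-paths, called *blue*, move weakly up and to the left. A red and a blue path can then meet only within one column or one row. We search separately for three kinds of solutions.

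**Solutions without Contact.** We define a notion of *contact* which every intersecting pair has. The indicator $\kappa(P_1,P_2)\in\{0,1\}$ of contact turns out to be a bilinear function of the arc sets of $P_1$ and $P_2$. In each color, every path is an affine combination of $O(m)$ explicit test walks. So if any pair has $\kappa=0$, then some pair of test walks does.

There are too many test pairs to examine individually. But since $\kappa\le1$ always holds, it is enough to compare the sum of $\kappa$ over the test pairs with the number of test pairs. Bilinearity lets us compute this sum in linear time, using $O(\log n)$-bit integers.

**Solutions with a Point Contact.** Here the paths visit the same grid point through different vertices. We guess which path may use each of the four compass directions at that point. What remains is a problem about the vertices at that point only.

**Solutions with an Overlap.** Here the paths run alongside each other in a column or row. Within a column both colors have the same arcs, so the problem resembles 2-DP. We attach two directed paths to the column to enforce the overlap, and solve the resulting instance by a sweep.

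The last two cases both reduce to finding what we call a *twist* at a single grid point. With positive weights there are no edges inside a grid point, and finding a twist is a matter of comparing labels. With zero weights it takes one call to undirected 2-DP.

## 4 Disjoint Paths and Twists

The graphs in this section have no weights.

**Definition 10 (Twist).** In a *labeled* graph or digraph, each vertex $v$ has two sets of integers, its entry labels $\mathrm{in}(v)$ and its exit labels $\mathrm{out}(v)$. Either set may be empty. A *twist* consists of disjoint paths from $u_1$ to $v_1$ and from $u_2$ to $v_2$, together with labels $a_i\in\mathrm{in}(u_i)$ and $b_i\in\mathrm{out}(v_i)$, such that
$$a_1<a_2\qquad\text{and}\qquad b_1>b_2.$$

Only the smallest and largest member of each label set matter, so we discard the others.

### 4.1 Flat Networks

A *network* is a digraph with disjoint vertex sets $A$ and $B$, where vertices of $A$ have no incoming arcs and vertices of $B$ have no outgoing arcs. The remaining vertices are *inner*. The network is *flat* if for every inner vertex $v$ and every vertex $c\ne v$, there is a path from $A$ to $v$ avoiding $c$ and a path from $v$ to $B$ avoiding $c$.

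**Lemma 11 (Flattening).** Given a network $\Gamma$, we can compute in linear time a flat network $\Gamma'$, with the same $A$ and $B$ and with $V(\Gamma')\subseteq V(\Gamma)$, such that:

1. if a path of $\Gamma$ has both ends in $V(\Gamma')$, then omitting its vertices outside $V(\Gamma')$ gives a path of $\Gamma'$;
2. any set of disjoint paths of $\Gamma'$ can be turned in linear time into disjoint paths of $\Gamma$ with the same ends; and
3. if the arcs between inner vertices come in opposite pairs in $\Gamma$, they also do in $\Gamma'$.

*Proof.* Delete the inner vertices that lie on no walk from $A$ to $B$. No path between remaining vertices uses them. Temporarily add a root $o$ with arcs to $A$, and compute the dominator tree of the vertices reachable from $o$. For each child $r\notin B$ of $o$, let the *class* of $r$ be the set of vertices outside $B$ that $r$ dominates. The classes partition the vertices outside $B$, and every vertex of $A$ is a child of $o$.

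Every arc entering the class of $r$ has head $r$, because otherwise its head could be reached while avoiding $r$. Consequently, every vertex of the class is reachable from $r$ within the class.

Contract each class into its vertex $r$, dropping loops and duplicate arcs. Property 1 holds because a path can enter a class only at $r$. Property 2 holds because we can route within each class from $r$ to the tail of the next arc. If a pair of opposite arcs joins two classes, then both of its ends survive. So under the assumption of property 3, the inner vertices that survive induce the same subgraph as before.

A surviving inner vertex $v$ was dominated only by $o$ and itself. By property 1, it is still reachable from $A$ while avoiding any given $c\ne v$, and it still reaches $B$. This is the first half of flatness.

Now repeat the construction with all arcs reversed and with $A$ and $B$ exchanged. This gives the second half of flatness, and property 1 preserves the first half. ∎

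### 4.2 Reducing to Strong Components

In a network with $A=\{a_1,a_2\}$ and $B=\{b_1,b_2\}$, a *linkage* is a pair of disjoint paths $Q_1,Q_2$, where $Q_i$ goes from $a_i$ to $b_i$.

**Lemma 12 (Localization).** Given such a network $\Gamma$, in linear time we can either find a linkage, or label the inner vertices with integers of size $O(|V(\Gamma)|)$ so that:

1. any twist inside a strong component can be turned into a linkage in linear time; and
2. for every linkage, some subpaths of $Q_1$ and $Q_2$ form a twist inside a strong component.

*Proof.* We may assume $\Gamma$ is flat. Indeed, apply Lemma 11 and give the removed vertices no labels. Two surviving vertices are strongly connected in $\Gamma'$ exactly when they are in $\Gamma$. Twists and linkages of $\Gamma$ project to $\Gamma'$, and linkages of $\Gamma'$ lift to $\Gamma$. A subpath of a projected linkage comes from a subpath of the original linkage with the same ends. So both conclusions transfer from $\Gamma'$ to $\Gamma$.

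**Numberings.** Apply Proposition 8 to $\Gamma-B$, with a root joined to $A$. We get an injective numbering $\sigma$ of $V(\Gamma)\setminus B$ in which every inner vertex has a smaller and a larger in-neighbor. The two extreme vertices must be $a_1$ and $a_2$. Reversing the order if necessary, we make $a_1$ the smallest.

Symmetrically, we get an injective numbering $\tau$ of $V(\Gamma)\setminus A$ in which $b_2$ is smallest, $b_1$ is largest, and every inner vertex has a smaller and a larger out-neighbor. For an arc $e=(u,v)$, set $\sigma(e)=\sigma(u)$ and $\tau(e)=\tau(v)$.

Suppose $\sigma(u_1)<\sigma(u_2)$. Following smaller in-neighbors from $u_1$ and larger in-neighbors from $u_2$ gives disjoint paths from $a_1$ to $u_1$ and from $a_2$ to $u_2$. Likewise, if $\tau(v_1)>\tau(v_2)$, we get disjoint paths from $v_1$ to $b_1$ and from $v_2$ to $b_2$.

Let $Z_1,\dots,Z_k$ be the strong components of inner vertices, in topological order. Let $U_j=A\cup Z_1\cup\dots\cup Z_j$, and let $E_j$ be the set of arcs leaving $U_j$. No arc enters $U_j$. So a path ending in $U_j$ lies in $U_j$, and a path starting outside $U_j$ stays outside.

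Call two disjoint paths, from $u_1$ to $v_1$ and from $u_2$ to $v_2$, *inverted* if $\sigma(u_1)<\sigma(u_2)$ and $\tau(v_1)>\tau(v_2)$. By the last two paragraphs, an inverted pair extends to a linkage in linear time if either

- (a) both paths are single arcs of $E_j$, or
- (b) both paths start in $U_{j-1}$, end outside $U_j$, and have all internal vertices in $Z_j$.

**Labels.** For $v\in Z_j$, let $\mathrm{in}(v)$ contain $\sigma(e)$ for each arc $e$ entering $Z_j$ at $v$. Let $\mathrm{out}(v)$ contain $\tau(e)$ for each arc $e$ leaving $Z_j$ from $v$. A twist in $Z_j$, extended by the four arcs that supply its labels, is an inverted pair of type (b). This proves conclusion 1.

**The Sweep.** For $j=0,\dots,k$, we either find a linkage or arrange $E_j$ in a doubly linked list $L_j$ along which $\sigma$ and $\tau$ are both nondecreasing.

To form $L_0$, sort $E_0$ lexicographically by $(\sigma,\tau)$. If $\tau$ decreases between two consecutive arcs, they are an inverted pair of type (a), and we stop.

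Suppose we have $L_{j-1}$. Let $\sigma^-$ and $\sigma^+$ be the least and greatest values of $\sigma$ on arcs entering $Z_j$. Let $\tau^-$ and $\tau^+$ be the least and greatest values of $\tau$ on arcs leaving $Z_j$. Applying the neighbor property of the numberings to the extreme vertices of $Z_j$ gives
$$\sigma^-<\sigma(z)<\sigma^+\quad\text{and}\quad\tau^-<\tau(z)<\tau^+\qquad\text{for all }z\in Z_j.\tag{1}$$

Call the arcs of $E_{j-1}\cap E_j$ *passing*. A passing arc $f$ is *low* if $\sigma(f)\le\sigma^-$ and $\tau(f)\le\tau^-$. It is *high* if $\sigma(f)\ge\sigma^+$ and $\tau(f)\ge\tau^+$. Since $\sigma^-<\sigma^+$ and $\tau^-<\tau^+$, a passing arc that is neither low nor high satisfies
$$\big(\sigma(f)>\sigma^-\text{ and }\tau(f)<\tau^+\big)\quad\text{or}\quad\big(\sigma(f)<\sigma^+\text{ and }\tau(f)>\tau^-\big).$$
In the first case, use strong connectivity to join an entering arc of value $\sigma^-$ to a leaving arc of value $\tau^+$ through $Z_j$. In the second case, do the same with $\sigma^+$ and $\tau^-$. Either way, this path and $f$ form an inverted pair of type (b).

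We examine only the passing arcs that are next to an arc entering $Z_j$ in $L_{j-1}$. If one of them is neither low nor high, we stop with a linkage. Otherwise, note that by (1) the entering arcs have $\tau$-values strictly between $\tau^-$ and $\tau^+$. So a low arc precedes all entering arcs, and a high arc follows them all. Hence the entering arcs form one contiguous block. By monotonicity, every arc before the block is low and every arc after it is high.

Replace this block by the arcs leaving $Z_j$, in lexicographic order. Again, stop if $\tau$ decreases between two of them. The new arcs have $\sigma^-<\sigma<\sigma^+$ and $\tau^-\le\tau\le\tau^+$, so the result is a valid list $L_j$.

One initial radix sort provides all the lexicographic orders. Step $j$ then takes time proportional to the number of arcs entering or leaving $Z_j$, so the sweep takes linear time.

**Conclusion 2.** Suppose the sweep finishes, and let $Q_1,Q_2$ be a linkage. The two paths use unique arcs $e_j$ and $f_j$ of $E_j$ respectively. These arcs have different tails and different heads. The choice of $\sigma$ puts $e_0$ before $f_0$ in $L_0$, and the choice of $\tau$ puts $e_k$ after $f_k$ in $L_k$.

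Consider the first step $j$ at which the order changes. This step only replaces one block by another, so neither path uses a passing arc. Thus both paths visit $Z_j$, with $\sigma(e_{j-1})<\sigma(f_{j-1})$ and $\tau(e_j)>\tau(f_j)$. Their subpaths in $Z_j$ form a twist. ∎

### 4.3 Twists in Undirected Graphs

**Lemma 13 (Twist $\le$ Undirected 2-DP).** Let $H$ be a labeled undirected graph with $N$ vertices, $M$ edges, and labels of size $O(N)$. We can find a twist in $H$, if one exists, in $O(N+M)$ time plus one call to undirected 2-DP on a graph with $O(N)$ vertices and $O(N+M)$ edges. If $M=0$, no call is needed.

*Proof.* Suppose $M=0$. Ignore vertices with an empty label set. We need $z_1\ne z_2$ with $\min\mathrm{in}(z_1)<\max\mathrm{in}(z_2)$ and $\max\mathrm{out}(z_1)>\min\mathrm{out}(z_2)$. One scan in sorted order finds, for every threshold $a$, the two vertices with largest $\max\mathrm{out}$ among those with $\min\mathrm{in}<a$. We test each $z_2$ against the two vertices stored for $a=\max\mathrm{in}(z_2)$.

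In general, form a network whose inner part is $H$. The set $A$ has one vertex per entry label, and $B$ has one vertex per exit label. Add arcs $(a,v)$ for $a\in\mathrm{in}(v)$ and $(v,b)$ for $b\in\mathrm{out}(v)$. Flatten this network to obtain $\Gamma'$. By Lemma 11, finding a twist is equivalent to finding a *cross* in $\Gamma'$, meaning disjoint paths from $a$ to $b$ and from $a'$ to $b'$ with $a<a'$ and $b>b'$. The arcs between inner vertices of $\Gamma'$ come in opposite pairs.

Write $A=\{a_1<\dots<a_p\}$ and $B=\{b_1<\dots<b_q\}$. We may assume $p,q\ge2$. Forget the directions in $\Gamma'$, and add all edges $a_ja_{j+1}$ and $b_jb_{j+1}$. Call 2-DP to find disjoint paths from $a_1$ to $b_q$ and from $a_p$ to $b_1$. Any cross extends along the added edges to such a pair. So if the call fails, there is no twist.

Suppose the call succeeds. Apply Proposition 9 with the circular order $a_1,\dots,a_p,b_q,\dots,b_1$, obtaining disjoint pieces $X$ and $Y$ with alternating ends. Neither piece is an added edge, since those edges join neighbors on the circle. Classify the pieces as type $AA$, $AB$, or $BB$ by their ends. A piece of type $AB$ is a directed path of $\Gamma'$. A piece of type $AA$ has an inner vertex, and can be followed in $\Gamma'$ from either end to any of its inner vertices.

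Types $AA$ and $BB$ cannot alternate. Up to exchanging $A$ with $B$ and reversing all arcs, three cases remain.

**Case 1: both have type $AB$.** Then $X$ and $Y$ form a cross.

**Case 2: $X$ has type $AA$ and $Y$ has type $AB$.** Let $X$ have ends $a<a''$, and let $Y$ start at $a'$. Then $a<a'<a''$. Contract the interior of $X$ to a vertex $z$.

We claim there are two disjoint paths from $\{a',z\}$ to $B$. Otherwise, by Menger's theorem, some vertex $c$ meets all paths from this set to $B$. It must lie on $Y$, so $c\ne z$. But flatness gives a path from the interior of $X$ to $B$ avoiding $c$, a contradiction.

We find the two paths by two flow augmentations. Say they lead from $a'$ to $b'$ and from $z$ to $b$. Extend the second path backwards along $X$, to $a$ if $b>b'$ and to $a''$ if $b<b'$. This gives a cross.

**Case 3: both have type $AA$.** Take a path with the fewest arcs from the union of the two interiors to $B$. Without loss of generality it starts on $Y$, and then it avoids $X$. One end of $Y$ lies between the ends of $X$ in the order of $A$. Follow $Y$ from that end, and then follow the new path to $B$. We are now in Case 2. ∎

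## 5 2-DSP

Throughout this section, $G$ is a weakly acyclic mixed graph with nonnegative weights.

### 5.1 Structure of Shortest Paths

We attach four new terminals to the old ones by directed edges of weight one. So the terminals are distinct, no arc enters a source, and no arc leaves a target. We assume $t_i$ is reachable from $s_i$, since otherwise the answer is no.

Set $d_i(v)=\min\{\mathrm{dist}(s_i,v),\mathrm{dist}(s_i,t_i)\}$. These values are finite, and every arc satisfies
$$d_i(v)-d_i(u)\le\ell(u,v).\tag{2}$$
Let $G_i$ consist of the arcs for which (2) is an equality. An $(s_i,t_i)$-walk has weight $\mathrm{dist}(s_i,t_i)$ exactly when it lies in $G_i$.

A *red walk* is an $(s_1,t_1)$-walk in $G_1$, and a *blue walk* is an $(s_2,t_2)$-walk in $G_2$. Below, $P_1$ is always a red walk and $P_2$ is always a blue walk. A *solution* is a disjoint pair of red and blue paths. It suffices to find disjoint walks, since we can remove their cycles.

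An arc is red or blue if it lies on a walk of that color. A vertex is *shared* if it lies on some red walk and on some blue walk. The terminals are not shared.

Number the strong components of $G_1\cup\overleftarrow{G_2}$ in topological order, and let the *column* $x(v)$ be the number of the component containing $v$. Define the *row* $y(v)$ in the same way from $G_1\cup G_2$. We place $v$ at the point $(x(v),y(v))$. By Proposition 7, all of this can be computed in linear time.

**Lemma 14 (Layout).**

1. Along arcs of $G_1$, neither $x$ nor $y$ decreases. Along arcs of $G_2$, $x$ does not increase and $y$ does not decrease.
2. If $x(u)=x(v)$, then $(u,v)\in G_1$ if and only if $(u,v)\in G_2$.
3. If $y(u)=y(v)$, then $(u,v)\in G_1$ if and only if $(v,u)\in G_2$.
4. An arc of $G_1$ or $G_2$ with both ends at the same point comes from an undirected edge of weight zero. Both arcs of this edge lie in both $G_1$ and $G_2$.

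*Proof.* Part 1 is immediate from the definitions.

By (2), the function $d_1-d_2$ does not decrease along arcs of $G_1\cup\overleftarrow{G_2}$. So it is constant on each column. Hence $d_1(v)-d_1(u)=d_2(v)-d_2(u)$ when $x(u)=x(v)$, which gives part 2.

An arc of $G_1\cup G_2$ within a row lies on a closed walk of $G$, so it comes from an undirected edge. Applying (2) in both directions shows that $d_1+d_2$ does not decrease along this arc. So $d_1+d_2$ is constant on each row. Hence $d_1(v)-d_1(u)=d_2(u)-d_2(v)$ when $y(u)=y(v)$, which gives part 3.

For part 4, parts 2 and 3 put both $(u,v)$ and $(v,u)$ in both graphs. This forces $\ell(u,v)=0$. ∎

From now on we use only Lemma 14 and our assumptions on the terminals. These are preserved if we exchange $x$ with $y$, reverse $G_2$, and exchange $s_2$ with $t_2$. So every statement about columns has a counterpart for rows.

Let $W_c$ be the set of shared vertices in column $c$, and let $W_q$ be the set of shared vertices at the point $q$. Let $\gamma(P)$ be the polygonal curve through the points of a walk $P$.

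**Lemma 15 (Convexity).**

1. If a red or blue walk visits two shared vertices in one column, then all vertices between these visits are shared and lie in that column. The same holds for rows.
2. The set $\gamma(P_1)\cap\gamma(P_2)$ is contained in one vertical or horizontal line.

*Proof.* For part 1, the subwalk stays in the column or row by monotonicity. By Lemma 14, the subwalk or its reverse lies in the other graph $G_i$. Its ends are shared, so it extends to a walk of the other color.

For part 2, the difference $(\Delta x,\Delta y)$ of two points on $\gamma(P_1)$ has $\Delta x\Delta y\ge0$. On $\gamma(P_2)$ it has $\Delta x\Delta y\le0$. So any two common points agree in a coordinate, which forces all common points onto one axis-parallel line. ∎

In particular, a red or blue walk that meets $W_c$ enters it exactly once and leaves it exactly once. The same holds for $W_q$.

**Definition 16 (Contacts and Overlaps).** Let $I_c(P)$ be the smallest real interval containing $y(v)$ for all $v\in P\cap W_c$. It is empty if there is no such $v$.

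- The walks $P_1,P_2$ have a *column contact* at $c$ if $I_c(P_1)\cap I_c(P_2)\ne\emptyset$.
- This contact is an *overlap* if $\min I_c(P_1)<\max I_c(P_2)$ and $\min I_c(P_2)<\max I_c(P_1)$.
- *Row contacts* and row overlaps are defined in the same way, using the interval $J_r(P)$ spanned by the $x$-coordinates of the shared vertices of $P$ in row $r$.
- The walks have a *point contact* at $q$ if both meet $W_q$.

A common vertex gives a point contact, so walks with no contact are disjoint.

**Lemma 17 (Cases are Exhaustive).** If $P_1$ and $P_2$ have a contact, then they have an overlap or a point contact.

*Proof.* If a column contact at $c$ is not an overlap, then the minimum of one interval equals the maximum $r$ of the other. Both values are attained by shared vertices, so $(c,r)$ is a point contact. Rows are symmetric. ∎

### 5.2 Solutions without Contact

Define
$$\kappa(P_1,P_2)=\#\{\text{column contacts}\}+\#\{\text{row contacts}\}-\#\{\text{point contacts}\}.$$

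**Lemma 18 (Counting Contacts).** We have $\kappa(P_1,P_2)=1$ if the walks have a contact, and $\kappa(P_1,P_2)=0$ otherwise.

*Proof.* The second statement is clear, so suppose there is a contact. The curve $\gamma(P)$ contains the segments $\{c\}\times I_c(P)$ and $J_r(P)\times\{r\}$, so every contact gives a common point of the two curves. By Lemma 15 and symmetry, we may assume all common points lie on a line $x=c$. Then $c$ is the only possible column contact. Also, every row contact $r$ has $c\in J_r(P_1)\cap J_r(P_2)$. Note that a point contact $(c,r)$ gives both a column contact at $c$ and a row contact at $r$.

First suppose that $(c,r)$ is a point contact for every row contact $r$. Then there are equally many row contacts and point contacts. Since some contact exists, $c$ is a column contact. So $\kappa=1$.

Otherwise, there is a row contact $r$ such that some $P_i$ has no shared vertex at $(c,r)$. Since $c\in J_r(P_i)$, Lemma 15 shows that $P_i$ jumps over $(c,r)$ with a single horizontal arc. By monotonicity, $P_i$ has no vertex in column $c$, and $\gamma(P_i)$ meets the line $x=c$ only at $(c,r)$. So the row contact at $r$ is the only contact, and $\kappa=1$. ∎

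Let $\chi_P$ be the vector recording how many times $P$ traverses each arc.

**Lemma 19 (Bilinearity).** There is an integer matrix $K$ with $\kappa(P_1,P_2)=\chi_{P_1}^{\mathsf T}K\chi_{P_2}$ for all $P_1,P_2$. Given a vector $g$ of polynomially bounded integers, we can compute $Kg$ in linear time.

*Proof.* Let $\mathrm{ent}_{c,r}(P)$ count the traversals by $P$ of arcs entering $W_c$ with head in row $r$. Let $\mathrm{ex}_{c,r}(P)$ count its traversals of arcs leaving $W_c$ with tail in row $r$. Both are linear in $\chi_P$. By Lemma 15, they are the indicators of $\min I_c(P)=r$ and $\max I_c(P)=r$ respectively.

Two nonempty intervals meet unless one ends before the other begins. So the indicator of a column contact at $c$ equals
$$\sum_{r,r'}\mathrm{ent}_{c,r}(P_1)\,\mathrm{ent}_{c,r'}(P_2)-\sum_{r<r'}\Big(\mathrm{ex}_{c,r}(P_1)\,\mathrm{ent}_{c,r'}(P_2)+\mathrm{ex}_{c,r}(P_2)\,\mathrm{ent}_{c,r'}(P_1)\Big).$$
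Rows are symmetric. The indicator of a point contact at $q$ is the product of the numbers of times the two walks enter $W_q$. All these expressions are bilinear, and their signed sum defines $K$.

Now substitute $g$ for $\chi_{P_2}$. Only the at most $n$ points that hold shared vertices contribute, and we radix sort them. Prefix sums along each column give the coefficients of all $\mathrm{ent}_{c,r}(P_1)$ and $\mathrm{ex}_{c,r}(P_1)$. We treat rows in the same way, and points directly. Each arc occurs in $O(1)$ of these linear functions, so each entry of $Kg$ takes $O(1)$ further time. ∎

**Lemma 20 (Contact-Free Solutions).** There is a linear time procedure that returns a solution or fails. It returns a solution whenever some pair $P_1,P_2$ has no contact.

*Proof.* In $G_1$, fix a search tree $T^-$ of paths from $s_1$ and a search tree $T^+$ of paths to $t_1$. For each red arc $e=(u,v)$, the *test walk* $R_e$ follows $T^-$ to $u$, traverses $e$, and follows $T^+$ from $v$. Define a test walk $S_f$ for each blue arc $f$ in the same way.

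Let $P_1$ have arcs $e_1,\dots,e_k$. For $j<k$, let $e'_j$ be the arc of $T^-$ with the same head as $e_j$. This arc is red. Then
$$\chi_{P_1}=\sum_{j=1}^{k}\chi_{R_{e_j}}-\sum_{j=1}^{k-1}\chi_{R_{e'_j}},$$
because the tree paths to and from each internal vertex of $P_1$ cancel. The coefficients on the right sum to $1$. Blue walks have the same kind of expansion.

By Lemma 19, if $\kappa(R_e,S_f)=1$ for all $e$ and $f$, then $\kappa(P_1,P_2)=1$ for all pairs. So if some pair has no contact, Lemma 18 shows that some pair of test walks has no contact.

Let $m_2$ be the number of blue arcs, and let $g=\sum_f\chi_{S_f}$. We compute $g$ by taking subtree sums in the two blue trees, and then compute $Kg$. Using the entries of $Kg$ as arc weights, we compute the weights of all root paths in $T^-$ and $T^+$. This gives, in constant time per red arc $e$, the value
$$\chi_{R_e}^{\mathsf T}Kg=\sum_f\kappa(R_e,S_f).$$
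By Lemma 18, this value is less than $m_2$ exactly when some $S_f$ has no contact with $R_e$. If we find such an $e$, we delete the vertices of $R_e$ and find a blue path by graph search. Otherwise we fail. All numbers involved are polynomially bounded. ∎

### 5.3 Solutions with a Point Contact

A *twist search* is an application of Lemma 13. Call a collection of twist searches *small* if its graphs have $O(n)$ vertices and $O(m)$ edges in total, and all these edges are undirected edges of weight zero in $G$.

**Lemma 21 (Point Contacts).** There is a procedure, using linear time and a small collection of twist searches, that returns a solution or fails. It returns a solution whenever some solution has a point contact and no overlap.

*Proof.* Fix a point $q$ with $W_q\ne\emptyset$. Consider an arc entering or leaving $W_q$. If its other end is shared and lies in the column or row of $q$, give the arc the *direction* north, south, east, or west, according to where that end lies. Other arcs have no direction. A walk *uses* a direction if it enters or leaves $W_q$ by an arc with that direction.

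Suppose $P_1$ and $P_2$ both meet $W_q$. We need two observations.

- If they use a common direction, then their intervals in that column or row share a segment of positive length. So they overlap.
- If they have a common vertex $w\notin W_q$, then they use a common direction. Indeed, by Lemma 15, $w$ lies in the column or row of $q$, and both walks run between $W_q$ and $w$ through shared vertices of that line.

For each of the $16$ ways to assign the four directions to the two colors, we build a labeled graph. Its underlying graph is $G_1[W_q]=G_2[W_q]$, which is undirected by Lemma 14. Call an arc *allowed for red* if it is red and has either no direction or a direction assigned to red. Define *allowed for blue* in the same way.

Put $1$ in $\mathrm{in}(v)$ if an arc allowed for red enters $W_q$ at $v$, and put $2$ in $\mathrm{in}(v)$ if an arc allowed for blue does. Put $2$ in $\mathrm{out}(v)$ if an arc allowed for red leaves $W_q$ from $v$, and put $1$ in $\mathrm{out}(v)$ if an arc allowed for blue does.

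By the first observation, a solution with a point contact at $q$ and no overlap gives a twist for one of the assignments.

Conversely, given a twist, extend its first path to a red walk and its second path to a blue walk, entering and leaving $W_q$ by allowed arcs. By Lemma 15, these walks meet $W_q$ only in the paths of the twist. They use no common direction, so they are disjoint by the second observation.

The sets $W_q$ are disjoint, so the searches over all $q$ form a small collection. We extend only the first twist found. ∎

### 5.4 Solutions with an Overlap

**Lemma 22 (Overlaps Confine Intersections).** If $P_1$ and $P_2$ overlap in column $c$, then all their common vertices lie in $W_c$.

*Proof.* A common vertex $w$ is shared. Suppose $x(w)\ne c$. By Lemma 15, every value in $I_c(P_1)\cap I_c(P_2)$ equals $y(w)$. So the intervals meet in exactly one value. By the strict inequalities in Definition 16, this value lies in the interior of one interval $I_c(P_i)$. Since $y$ is monotone along $P_i$, the vertex $w$ lies between two vertices of $P_i$ in column $c$. Hence $x(w)=c$, a contradiction. ∎

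Fix a column $c$ with $W_c\neq\emptyset$, and let $D=G_1[W_c]=G_2[W_c]$. Number the rows that meet $W_c$ as *levels* $1,\dots,h$, in increasing order. Levels do not decrease along arcs of $D$.

A *red entry* is the head of a red arc entering $W_c$, and a *red exit* is the tail of a red arc leaving $W_c$. Blue entries and exits are defined in the same way. Every vertex of $D$ is shared. So within $D$, it can be reached from an entry of either color, and it can reach an exit of either color.

A *local solution* is a pair of disjoint paths in $D$, one from a red entry to a red exit and one from a blue entry to a blue exit, such that each path starts at a strictly lower level than the other ends.

A solution that overlaps in column $c$ restricts to a local solution. Conversely, extend a local solution to a red and a blue walk, using the arcs that witness its entries and exits. By Lemma 15, these walks have no further vertices in $W_c$. They overlap in column $c$, so they are disjoint by Lemma 22. It therefore suffices to find a local solution.

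Build a network $\Gamma_c$ from $D$ by adding two directed paths $\lambda_0,\dots,\lambda_{h+1}$ and $\rho_0,\dots,\rho_{h+1}$. The vertices $\lambda_j$ and $\rho_j$ have level $j$. For each $v\in W_c$ of level $j$, add

- the arc $(\lambda_j,v)$ if $v$ is a red entry, and the arc $(v,\rho_j)$ if $v$ is a red exit;
- the arc $(\rho_j,v)$ if $v$ is a blue entry, and the arc $(v,\lambda_j)$ if $v$ is a blue exit.

A linkage of $\Gamma_c$ connects $\lambda_0$ to $\rho_{h+1}$ and $\rho_0$ to $\lambda_{h+1}$. Every local solution extends along the two added paths to a linkage, where the strict inequalities on levels ensure disjointness. We call the linkages obtained this way *proper*. Other linkages may enter and leave $D$ many times, but they are just as useful.

**Lemma 23 (Linkage $\Rightarrow$ Local Solution).** From any linkage of $\Gamma_c$, we can compute a local solution in linear time.

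*Proof.* Apply Proposition 9 with the circular order $\lambda_0,\dots,\lambda_{h+1},\rho_{h+1},\dots,\rho_0$. We obtain disjoint pieces $X$ and $Y$ with alternating ends. Neither is an arc of an added path, so the interior of each is a nonempty path of $D$.

Let $j$ be the larger of their starting levels, and let $j'$ be the smaller of their ending levels. Since the ends alternate, $j\le j'$.

Say $X$ *starts on the left* if $X$ starts at $\lambda_j$ or $Y$ starts at $\rho_j$. Say $X$ *ends on the left* if $X$ ends at $\lambda_{j'}$ or $Y$ ends at $\rho_{j'}$. Define the same terms for $Y$ by exchanging the pieces. As the pieces are disjoint, exactly one of them starts on the left, and exactly one ends on the left.

We claim these are different pieces. Suppose instead that $X$ both starts and ends on the left. Then $X$ has no end among $\rho_j,\dots,\rho_{j'}$, and $Y$ has no end among $\lambda_j,\dots,\lambda_{j'}$. Draw each $\lambda_i$ at $(0,i)$ and each $\rho_i$ at $(3,i)$. Join the ends of $X$ by a curve that moves horizontally to abscissa $1$, then vertically, then horizontally. Do the same for $Y$ with abscissa $2$. The curves could meet only at heights in $[j,j']$. At those heights the first has abscissa at most $1$ and the second has abscissa at least $2$. So the curves are disjoint, which is impossible for alternating ends.

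We may thus assume that $X$ starts on the left and $Y$ ends on the left. We turn the interior of $X$ into the red path and the interior of $Y$ into the blue path.

If $X$ starts at level $j$, then it starts at $\lambda_j$, so its interior starts at a red entry. If $Y$ starts at level $j$, then it starts at $\rho_j$, so its interior starts at a blue entry. At most one piece starts below level $j$. We extend its interior backwards in $D$ to an entry of the required color. The extension stays below level $j$, so it avoids the other piece.

Similarly, if $X$ ends at level $j'$ then its interior ends at a red exit, and if $Y$ ends at level $j'$ then its interior ends at a blue exit. At most one piece ends above level $j'$, and we extend its interior forwards to an exit of the required color. This extension stays above level $j'$. The two resulting walks are disjoint, and we remove their cycles.

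Both paths start at level at most $j$ and end at level at least $j'$. If the red path started at the level where the blue path ends, then $j=j'$ and both $X$ and $Y$ would contain $\lambda_j$. If the blue path started at the level where the red path ends, both would contain $\rho_j$. So both inequalities are strict. ∎

**Lemma 24 (Overlaps).** There is a procedure, using linear time and a small collection of twist searches, that returns a solution or fails. It returns a solution whenever some solution has an overlap.

*Proof.* By symmetry it suffices to handle columns. The networks $\Gamma_c$ have $O(n)$ vertices and $O(m+n)$ arcs in total. Apply Lemma 12 to each of them. If we obtain a linkage, then Lemma 23 gives a local solution, and hence a solution.

Otherwise we obtain labels, and any twist inside a strong component gives a linkage. Suppose some solution overlaps in column $c$. Then $\Gamma_c$ has a proper linkage, which contains a twist inside some strong component $Z$.

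Levels do not decrease along arcs, so $Z$ lies in a single level $j$. Call the vertices of $Z\cap\{\lambda_j,\rho_j\}$ the *hubs* of $Z$. The hubs are not adjacent to each other. The rest of $Z$ lies at one grid point, so it induces an undirected graph by Lemma 14. On a proper linkage, each hub is preceded or followed by a vertex of another level. So hubs can occur in our twist only as ends of its paths.

To find a twist of this form in a component $Z$, we try every way of applying one of the following operations to each hub $u$.

1. Delete all arcs at $u$. This covers the cases where $u$ is unused or is a one-vertex path.
2. Choose the smallest or largest $a\in\mathrm{in}(u)$. Add $a$ to $\mathrm{in}(v)$ for every out-neighbor $v\in Z$ of $u$, and delete $u$. This covers the case where $u$ begins a longer path.
3. Choose the smallest or largest $b\in\mathrm{out}(u)$. Add $b$ to $\mathrm{out}(v)$ for every in-neighbor $v\in Z$ of $u$, and delete $u$. This covers the case where $u$ ends a longer path.

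This gives at most $25$ labeled undirected graphs per component. A twist in $Z$ with hubs only at its ends gives a twist in one of them.

Conversely, take a twist in one of these graphs. Its two paths use different entry labels and different exit labels. So at most one of them relies on the label inherited from a given hub, and we restore the hub at that end of that path. The result is a twist in $Z$.

One radix sort over all these graphs replaces the labels in each graph by their ranks, as Lemma 13 requires. The resulting searches form a small collection. We convert only the first twist found into a solution. ∎

### 5.5 The Algorithm

**Theorem 2 (restated).** In weakly acyclic mixed graphs with nonnegative weights, we can deterministically solve 2-DSP, and find the paths, in $O(m+n)$ time plus calls to an algorithm that finds two disjoint paths in an undirected graph. The graphs in these calls have $O(n)$ vertices and $O(m+n)$ edges in total. If no undirected edge has weight zero, no calls are made.

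*Proof.* Compute $G_1$, $G_2$, the shared vertices, and the layout of Section 5.1. Run the procedures of Lemmas 20, 21, and 24. If one of them returns a solution, output it. Otherwise report that no solution exists.

By Lemma 17, any solution has no contact, or has an overlap, or has a point contact and no overlap. So if a solution exists, one of the three procedures succeeds.

Apart from the twist searches, the algorithm takes linear time. The searches form a small collection. By Lemma 13, they take linear time plus calls to undirected 2-DP of the stated total size. If no undirected edge has weight zero, then the searched graphs have no edges, and Lemma 13 makes no calls. ∎

Theorem 1 follows, since undirected graphs and DAGs are weakly acyclic.

## 6 Lower Bounds

The reduction uses one path to follow a candidate cycle and the other path to remember where that cycle began. Two binary trees compare vertex names one bit at a time, in the style of the bit gadgets common in fine-grained reductions.

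**Construction.** Let $V_1,\dots,V_k$ be the parts of a $k$-Cycle instance. Pad $V_1$ with isolated vertices and identify it with $\{0,1\}^d$, where $d\ge1$ and $2^d=O(n)$. Add a copy $V_{k+1}=\{w':w\in V_1\}$, and redirect the arcs leaving $V_k$ to this copy. The instance has a $k$-cycle exactly when some $w$ reaches $w'$.

Write $w_j$ for the prefix of $w$ of length $j$, and $\bar w_j$ for this prefix with its last bit flipped. The graph $G'$ has layers $0,\dots,L$, where $L=2d+k+2$.

- Layer $0$ contains $s_1$ and $t_2$. Layer $L$ contains $t_1$ and $s_2$.
- For each binary string $p$ with $1\le|p|\le d$, there is a vertex $z(p)$ in layer $|p|$ and a vertex $z'(p)$ in layer $L-|p|$.
- For $1\le i\le k+1$, layer $d+i$ contains $V_i$, and a new vertex $\mu_i(w)$ for each $w\in V_1$.

The *forward* arcs are the arcs of the modified instance, together with the arcs of the paths
$$\langle s_1,z(w_1),\dots,z(w_d),w\rangle\quad\text{and}\quad\langle w',z'(w_d),\dots,z'(w_1),t_1\rangle$$
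for all $w\in V_1$. The *backward* arcs are the arcs of the paths
$$B(w)=\langle s_2,z'(\bar w_1),\dots,z'(\bar w_d),\mu_{k+1}(w),\dots,\mu_1(w),z(\bar w_d),\dots,z(\bar w_1),t_2\rangle$$
for all $w\in V_1$. An arc belonging to several of these paths is included once.

**Theorem 5 (restated).** For every constant $k\ge3$, there is an $O(m+n)$ time reduction from $k$-Cycle to 2-DSP on unweighted directed graphs with $O(n)$ vertices and $O(m+n)$ edges.

*Proof.* Flipping the last bit permutes the strings of each length. So the backward arcs form a binary tree out of $s_2$ and a binary tree into $t_2$, with their leaves joined by disjoint paths. The added forward arcs also form two trees. Hence $G'$ has the stated size and can be built in linear time.

Every arc joins consecutive layers. So the shortest $(s_2,t_2)$-paths are those using only backward arcs, and these are exactly the paths $B(w)$.

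If $t_1$ cannot be reached from $s_1$ by forward arcs, then there is no $k$-cycle, and we output a fixed no-instance. Otherwise we output $G'$. The shortest $(s_1,t_1)$-paths are then those using only forward arcs.

Such a path $P$ follows the modified instance from some $u\in V_1$ to some $v'\in V_{k+1}$. In the trees, it visits the vertices $z(u_j)$ and $z'(v_j)$. Now $u_j=\bar w_j$ holds exactly when $j$ is the first position where $u$ and $w$ differ, and the same is true for $v$. The paths $P$ and $B(w)$ cannot meet outside the trees. So they are disjoint exactly when $u=w=v$.

Thus $G'$ has two disjoint shortest paths if and only if some $w$ reaches $w'$. ∎

## 7 Conclusion

Two disjoint shortest paths can be found in deterministic linear time in undirected graphs and DAGs with positive weights. Zero weights add only the cost of undirected 2-DP. In general directed graphs, Corollary 6 indicates that the known runtimes are essentially optimal, but the algorithms attaining them are randomized. The following question of [CKS26] remains open.

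**Open Problem 1.** Can 2-DSP in directed graphs with positive weights be solved deterministically in $\tilde O(mn)$ time?

Our counting argument depends on the fact that two shortest paths can meet only along one row or column. With three paths there are three such regions, and the choices made in them interact.

**Open Problem 2.** What is the smallest exponent $c$ such that three disjoint shortest paths in an undirected graph can be found in $m^{c+o(1)}$ time?
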